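# A short proof of the classification of quasi-Kähler Bestvina–Brady groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dimca, Papadima and Suciu determined which Bestvina–Brady groups are quasi-Kähler or quasi-projective. We give a short proof of both directions of their theorem. For necessity, the main point is that $\mathbb Z*\mathbb Z^2$ is not a retract of a quasi-Kähler group, which we deduce from the Hodge index theorem. For sufficiency, the main point is an explicit deformation retraction. We use no cohomology jump loci, formality, fibrations over curves, or Morse theory.

## 1. Introduction

Let $\Gamma=(V,E)$ be a nonempty finite simple graph. Its right-angled Artin group is
$$G_\Gamma=\langle\, v\in V \mid vw=wv \text{ for } \{v,w\}\in E\,\rangle .$$
Its *Bestvina–Brady group* $N_\Gamma$ is the kernel of the homomorphism $\nu\colon G_\Gamma\to\mathbb Z$ that sends every vertex to $1$.

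A *quasi-Kähler manifold* is the complement $X=Y\setminus D$ of a possibly empty normal crossing divisor $D$ in a connected compact Kähler manifold $Y$. It is *quasi-projective* if $Y$ is projective. By resolution of singularities, every smooth connected quasi-projective variety is of this form. A group is called quasi-Kähler or quasi-projective if it is the fundamental group of such a manifold.

**Theorem** (Dimca–Papadima–Suciu [DPS08, Theorem 1.1]). *The following are equivalent.*

1. *$N_\Gamma$ is quasi-Kähler.*
2. *$N_\Gamma$ is quasi-projective.*
3. *$\Gamma$ is a tree, or a complete multipartite graph $K_{n_1,\dots,n_r}$ with either some $n_i=1$, or all $n_i\ge2$ and $r\ge3$.*

If $r\le 2$ and some $n_i=1$, then $K_{n_1,\dots,n_r}$ is a point or a star, hence a tree. So (3) is equivalent to:

> (3′) $\Gamma$ is a tree, or a complete multipartite graph with at least three parts.

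The implication (2)⇒(1) is trivial. We prove (1)⇒(3′) in §§3–4 and (3′)⇒(2) in §5.

### Previous proofs

The only previous proof of (1)⇒(3) that I know is the original one. It is a case analysis that uses:

- the Bestvina–Brady finiteness theorem [BB] and the Dicks–Leary presentation [DL];
- the 1-formality and the low-degree cohomology ring of $N_\Gamma$ [PS07];
- the resonance varieties of $G_\Gamma$ and $N_\Gamma$ [PS06, PS07];
- the resonance obstruction of [DPS09], which rests on Arapura's theorem on characteristic varieties [Ar] and on the tangent cone theorem;
- the classification of quasi-Kähler right-angled Artin groups [DPS09].

The original proof of (3)⇒(2) uses Dimca's theorem on the behaviour at infinity of products of affine linear forms [Di]. Artal Bartolo, Cogolludo-Agustín and Matei [ACM] later realized these groups by toric and hyperplane arrangement complements, using quasifibrations. Cohen, Falk and Randell [CFR] reproved the realization by hyperplane arrangements through their theory of retractive families.

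### What is new

The contribution is a proof of the full theorem that uses none of the results above. It has three main steps.

- A direct proof of a bound on cup products, valid on every quasi-Kähler manifold (Lemma 1).
- A reduction of necessity, for all graphs containing a triangle, to the single forbidden retract $\mathbb Z*\mathbb Z^2$. No invariant of $N_\Gamma$ has to be computed for these graphs.
- A formula for a deformation retraction that identifies the fundamental group of the realizing variety (Proposition 3).

Several ideas are borrowed. For 1-formal groups, Lemma 1 also follows from [DPS09, Theorem C]. Its proof starts with the linear algebra behind the Castelnuovo–de Franchis theorem and Catanese's isotropic subspace theorem [Ca]. Finite covers are used to obstruct quasi-projectivity in [BC] and [LX]. The graph argument in §4.1 is a variant of Olariu's description of paw-free graphs [Ol]. The variety in Proposition 3 is one of the toric arrangement complements of [ACM]; what is new there is the computation of its fundamental group.

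## 2. Standard facts

Besides elementary algebraic topology, we use the following general facts. Let $X=Y\setminus D$ be a quasi-Kähler manifold of complex dimension $n$. A *logarithmic $k$-form* is a global section of $\Omega^k_Y(\log D)$.

**(A) Deligne's Hodge decomposition** ([De, §§1.2, 3.2]; see also [PeSt, Chapters 3–4] and [Vo, §8.4]). Logarithmic forms are closed, and a nonzero logarithmic form has a nonzero class in $H^*(X;\mathbb C)$. Each $H^k(X;\mathbb C)$ is a direct sum of subspaces $I^{p,q}$, and the cup product adds the types $(p,q)$. In degree one,
$$H^1(X;\mathbb C)=I^{1,0}\oplus I^{0,1}\oplus I^{1,1}.$$
Here $I^{1,0}$ consists of the classes of holomorphic 1-forms on $Y$, and $I^{0,1}$ is its complex conjugate. The space $I^{1,1}$ is stable under conjugation, and its elements are classes of logarithmic 1-forms.

(The $I^{p,q}$ are Deligne's splitting of the mixed Hodge structure, whose construction only requires $Y$ to be compact Kähler. In degree one, $I^{1,0}=F^1\cap W_1$ and $I^{1,1}=F^1\cap\overline{F^1}$.)

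**(B) The Hodge index theorem** [Vo, §6.3]. If $n\ge2$ and $\kappa$ is a Kähler class on $Y$, the form $q(\xi,\eta)=\int_Y\xi\,\eta\,\kappa^{n-2}$ is negative definite on a hyperplane of $H^{1,1}(Y;\mathbb R)$. Hence a subspace on which $q$ vanishes identically has dimension at most $1$.

**(C) Finite presentation and finite covers.** Quasi-Kähler groups are finitely presented, and their finite-index subgroups are quasi-Kähler [AN, §4]. (A finite cover of $X$ extends to a branched cover of $Y$, and a suitable resolution of that cover is Kähler.)

**(D) Gromov's link condition** [BH, II.4.1 and II.5.20]. A finite connected square complex is aspherical if its vertex links are triangle-free simple graphs.

## 3. A forbidden retract

**Lemma 1.** *Let $X$ be a quasi-Kähler manifold, let $0\neq\alpha\in H^1(X;\mathbb R)$, and put*
$$A=\{x\in H^1(X;\mathbb R):\alpha x=0\}.$$
*Then the products $xy$ with $x,y\in A$ span a subspace of $H^2(X;\mathbb R)$ of dimension at most $1$.*

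*Proof.* This is clear for curves, so assume $n\ge 2$. By (A), each real class $x\in H^1(X;\mathbb R)$ can be written uniquely as
$$x=[\omega_x]+[\bar\omega_x]+[\lambda_x],$$
where $\omega_x$ is a holomorphic 1-form on $Y$, and $\lambda_x$ is a logarithmic 1-form whose class is real and lies in $I^{1,1}$. Put $\varphi_x=\omega_x+\lambda_x$. This is a logarithmic form, and it is nonzero if $x\ne0$.

For real classes $x,y$, the components of $xy$ are as follows.

| Type | Component of $xy$ |
|---|---|
| $(2,0)$ | $[\omega_x\wedge\omega_y]$ |
| $(2,1)$ | $[\omega_x\wedge\lambda_y+\lambda_x\wedge\omega_y]$ |
| $(2,2)$ | $[\lambda_x\wedge\lambda_y]$ |
| $(0,2)$ and $(1,2)$ | the conjugates of the first two |
| $(1,1)$ | $[\theta_{xy}]$, where $\theta_{xy}=\omega_x\wedge\bar\omega_y+\bar\omega_x\wedge\omega_y$ |

The first three components add up to $[\varphi_x\wedge\varphi_y]$.

Let $x\in A$. All components of $\alpha x$ vanish, so the logarithmic form $\varphi_\alpha\wedge\varphi_x$ has class zero. By (A), it is the zero form. Thus $\varphi_x$ is pointwise a multiple of $\varphi_\alpha$ on the dense open subset of $X$ where $\varphi_\alpha\neq0$. It follows that
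$$\varphi_x\wedge\varphi_y=0\qquad\text{for all }x,y\in A.$$
So the first three components of $xy$ vanish, as do their conjugates. Using (A) once more, we get
$$xy=[\theta_{xy}]\quad\text{and}\quad \omega_x\wedge\omega_y=0\qquad\text{for all }x,y\in A .$$

The $\theta_{xy}$ are closed real $(1,1)$-forms on $Y$. For $x,y,x',y'\in A$ we have $\theta_{xy}\wedge\theta_{x'y'}=0$, because each of its four terms contains a factor $\omega_u\wedge\omega_v$ with $u,v\in A$. Hence $q$ vanishes on the span of the classes of these forms in $H^{1,1}(Y;\mathbb R)$. By (B), this span has dimension at most $1$. Its image in $H^2(X;\mathbb R)$ contains all the products $xy$ with $x,y\in A$. ∎

A group $P$ is a *retract* of a group $\pi$ if there are homomorphisms $P\to\pi\to P$ whose composite is the identity.

**Proposition 2.** *The group $\mathbb Z*\mathbb Z^2$ is not a retract of any quasi-Kähler group.*

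*Proof.* The double cover of $S^1\vee T^2$ that unwraps the circle is a circle with two tori attached. So $\mathbb Z*\mathbb Z^2$ has a subgroup $Q\cong\mathbb Z*\mathbb Z^2*\mathbb Z^2$ of index two.

Suppose that $\pi$ is quasi-Kähler and $\rho\colon\pi\to\mathbb Z*\mathbb Z^2$ is a retraction. Then $\rho^{-1}(Q)$ retracts onto $Q$. By (C), $\rho^{-1}(Q)=\pi_1(X)$ for a quasi-Kähler manifold $X$.

The space $S=S^1\vee T^2\vee T^2$ is an aspherical 2-complex with fundamental group $Q$. Hence the homomorphisms $Q\to\pi_1(X)\to Q$ are induced by maps $S\to X\to S$ whose composite is homotopic to the identity. So the graded ring $H^*(S;\mathbb R)$ embeds in $H^*(X;\mathbb R)$.

The nonzero class $\alpha\in H^1(S;\mathbb R)$ coming from the circle annihilates $H^1(S;\mathbb R)$. But the products of elements of $H^1(S;\mathbb R)$ span $H^2(S;\mathbb R)\cong\mathbb R^2$. This contradicts Lemma 1. ∎

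## 4. Proof of (1)⇒(3′)

Assume that $N_\Gamma$ is quasi-Kähler.

### 4.1. If $\Gamma$ contains a triangle, it is complete multipartite

We first show:

> $(*)$ Every vertex is adjacent to at least two vertices of every triangle.

Otherwise there are a triangle $\{b,c,d\}$ and a vertex $a$, necessarily outside it, that is adjacent to neither $b$ nor $c$. Let
$$P=\langle a,b,c\mid bc=cb\rangle\cong\mathbb Z*\mathbb Z^2 .$$
Killing all vertices other than $a,b,c$ defines a homomorphism $G_\Gamma\to P$. Since $b,c,d$ commute, the assignment
$$a\mapsto ad^{-1},\qquad b\mapsto bd^{-1},\qquad c\mapsto cd^{-1}$$
defines a homomorphism $P\to N_\Gamma$. The composite $P\to N_\Gamma\subset G_\Gamma\to P$ is the identity, contradicting Proposition 2. This proves $(*)$.

Now fix a triangle $T$, and let $\{b,c\}$ be any edge. By $(*)$, each of $b$ and $c$ is adjacent to at least two of the three vertices of $T$. So they have a common neighbour $d$. Applying $(*)$ to the triangle $\{b,c,d\}$, we see that every vertex is adjacent to $b$ or to $c$.

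Thus two vertices that are both non-adjacent to some vertex cannot form an edge. In other words, non-adjacency is an equivalence relation on $V$. So $\Gamma$ is complete multipartite. It has at least three parts because it contains $T$.

### 4.2. If $\Gamma$ contains no triangle, it is a tree

The presentation complex of $G_\Gamma$ is a square complex with one vertex. The link of that vertex has vertices $v^\pm$ for $v\in V$, and four edges $\{v^\pm,w^\pm\}$ for each $\{v,w\}\in E$. This graph is simple and triangle-free, so the complex is aspherical by (D). Its infinite cyclic cover determined by $\nu$ is therefore a $K(N_\Gamma,1)$.

Put $\Lambda=\mathbb Q[t^{\pm1}]$, where $t$ generates the deck group, and orient the edges of $\Gamma$. The rational cellular chain complex of the cover is $\Lambda^E\to\Lambda^V\to\Lambda$, with
$$\partial v=t-1,\qquad \partial(v,w)=v+tw-tv-w=(t-1)(w-v).$$
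This is the augmented chain complex of $\Gamma$ over $\Lambda$, shifted up one degree, with its differentials multiplied by $t-1$. Passing to the field $\mathbb Q(t)$ gives
$$H_{k+1}(N_\Gamma;\mathbb Q)\otimes_\Lambda\mathbb Q(t)\;\cong\;\widetilde H_k(\Gamma;\mathbb Q(t)),\qquad k=0,1.$$

Since $N_\Gamma$ is finitely presented, $H_1(N_\Gamma;\mathbb Q)$ and $H_2(N_\Gamma;\mathbb Q)$ are finite-dimensional over $\mathbb Q$. They are therefore torsion $\Lambda$-modules, and the left side vanishes. So $\Gamma$ is connected and has no cycles. ∎

## 5. Proof of (3′)⇒(2)

### 5.1. Trees

Suppose that $v$ is a leaf of a tree $\Gamma$, with neighbour $w$. Put $\Gamma'=\Gamma-v$ and $e=vw^{-1}$. Then $G_\Gamma$ is obtained from $G_{\Gamma'}=N_{\Gamma'}\rtimes\langle w\rangle$ by adding the generator $e$ and the relation $wew^{-1}=e$. Hence
$$G_\Gamma=(N_{\Gamma'}*\langle e\rangle)\rtimes\langle w\rangle,\qquad\text{so}\qquad N_\Gamma\cong N_{\Gamma'}*\mathbb Z .$$
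By induction, $N_\Gamma$ is free of rank $|V|-1$. It is the fundamental group of $\mathbb C$ minus $|V|-1$ points.

### 5.2. Complete multipartite graphs

**Proposition 3.** *Let $\Gamma=K_{n_1,\dots,n_r}$ with $r\ge3$, and put $C_i=\mathbb C\setminus\{0,1,\dots,n_i-1\}$. Then $N_\Gamma$ is the fundamental group of*
$$X=\{z\in C_1\times\dots\times C_r:\ 2z_1\cdots z_r=1\}.$$

The variety $X$ is a nonempty Zariski open subset of the hypersurface $\{2z_1\cdots z_r=1\}\cong(\mathbb C^*)^{r-1}$. So it is smooth, connected and quasi-projective, and Proposition 3 completes the proof of the theorem.

*Proof.* Put $M=\prod_i C_i$, and define $f\colon M\to\mathbb C^*$ by $f(z)=2z_1\cdots z_r$. The group $\pi_1(C_i)$ is free on loops $m_0,\dots,m_{n_i-1}$ around the punctures. Another basis is $m_0,\,m_0m_1,\dots,m_0m_{n_i-1}$, and each of these loops winds once around $0$. With these bases,
$$\pi_1(M)=\prod_i\pi_1(C_i)=G_\Gamma\qquad\text{and}\qquad f_*=\nu .$$

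Every $C_i$ contains the punctured disc $B=\{\zeta\in\mathbb C:0<|\zeta|<1\}$. Put
$$U_i=\{z\in M: z_i\in B\},\qquad U=U_1\cup\dots\cup U_r .$$
Then $X\subset U$, since $|z_1\cdots z_r|=\tfrac12$ on $X$.

**Step 1: the map $\pi_1(U)\to\pi_1(M)$ is an isomorphism.** Choose a base point $p\in B^r$, and identify $C_i$ with the $i$-th coordinate axis through $p$. Because $r\ge3$, each coordinate plane $C_i\times C_j$ through $p$ lies in $U$. So loops in different axes commute in $\pi_1(U)$, and the axes define a homomorphism
$$\sigma\colon\prod_i\pi_1(C_i)\to\pi_1(U).$$
Its composite with $\pi_1(U)\to\pi_1(M)$ is the identity.

The sets $U_i$ and $U_i\cap U_j$ contain $p$ and are products of connected open sets. By van Kampen's theorem, the images of the groups $\pi_1(U_i)$ generate $\pi_1(U)$. Each $\pi_1(U_i)$ is generated by loops in the axes. So $\sigma$ is onto, and Step 1 follows.

Consequently the infinite cyclic cover
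$$\widetilde U=\{(z,s)\in U\times\mathbb C:\ f(z)=e^s\}$$
of $U$ is connected and has fundamental group $\ker\nu=N_\Gamma$. It contains $X$ as the subset $\{s=0\}$.

**Step 2: $\widetilde U$ deformation retracts onto $X$.** We move only the coordinates that lie in $B$. On $U$ define the continuous functions
$$u_i=\max(0,-\log|z_i|),\qquad u=u_1+\dots+u_r>0 .$$
For $(z,s)\in\widetilde U$ and $0\le\tau\le1$, set
$$h_\tau(z,s)=\bigl(z_1e^{-\tau s u_1/u},\ \dots,\ z_re^{-\tau s u_r/u},\ (1-\tau)s\bigr).$$

We check that this point lies in $\widetilde U$. The equation $f(z)=e^s$ is preserved, since both sides are multiplied by $e^{-\tau s}$. A coordinate with $|z_i|\ge1$ has $u_i=0$ and does not move. For the other coordinates, note that
$$\operatorname{Re}s=\log 2+\sum_j\log|z_j|>-u,$$
so that $u+\tau\operatorname{Re}s>0$. If $z_i\in B$, then $u_i>0$ and
$$\log\bigl|z_ie^{-\tau su_i/u}\bigr|=-\frac{u_i}{u}\,(u+\tau\operatorname{Re}s)<0 .$$
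Thus a coordinate in $B$ stays in $B$. Hence $h_\tau$ maps $\widetilde U$ to itself.

The homotopy $h_\tau$ is continuous, starts at the identity, fixes $X$ pointwise, and satisfies $h_1(\widetilde U)\subset X$. Therefore $\pi_1(X)\cong\pi_1(\widetilde U)\cong N_\Gamma$. ∎

## 6. Two by-products

**Retracts.** A retract of a finitely presented group is finitely presented, and a retract of a retract is a retract. So §4 applies whenever $N_\Gamma$ is a retract of a quasi-Kähler group. This weaker condition is therefore also equivalent to (1)–(3).

**Right-angled Artin groups.** If $\Gamma$ is not complete multipartite, it has an edge $\{b,c\}$ and a vertex $a$ adjacent to neither endpoint. Then $G_\Gamma$ retracts onto $\langle a,b,c\rangle\cong\mathbb Z*\mathbb Z^2$, so it is not quasi-Kähler by Proposition 2. If $\Gamma$ is complete multipartite, $G_\Gamma$ is the fundamental group of a product of punctured lines. This recovers the classification of quasi-Kähler right-angled Artin groups in [DPS09], which was an input to the original proof.
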